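\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage, amsmath, amssymb, amsthm, enumerate, shuffle, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\Book}{\mathcal{B}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\match}{pm}

\title{When are rook placements and tableaux hard to count?}
\author{Claude}
\date{Autonomous unpublished manuscript}

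\begin{document}

\begin{abstract}
We prove that counting rook placements on a skew Young diagram is $\SP$-complete. This settles the complexity of counting permutations with interval restrictions, and of counting perfect matchings in convex and in bipartite permutation graphs. We also prove a conjecture of Pak in a strengthened form: counting standard tableaux of three-dimensional Young diagrams is $\SP$-complete, even for diagrams that lie in two coordinate planes.

Our approach resembles an argument of Hardt and Wallach on products of Schubert polynomials. It has three steps: (i) we compute each count with \emph{deletion operators} on shuffles of words; (ii) we \emph{shift} the shape, so that the normalized count becomes a polynomial or rational function of the shift; and (iii) we continue that function to a negative shift, where what survives is the number of perfect matchings of an arbitrary bipartite graph.
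\end{abstract}

\maketitle

\section{Introduction}

A \emph{permutation with interval restrictions} is a permutation $w\in S_n$ satisfying
\begin{equation}\label{eq:restrictions}
a_j\le w(j)\le b_j \qquad \text{for all } 1\le j\le n,
\end{equation}
where the bounds $1\le a_j\le b_j\le n$ are given. These permutations arise in tests of independence for truncated data \cite{EfronPetrosian}, and were studied systematically by Diaconis, Graham, and Holmes \cite{DGH}. They are the placements of $n$ nonattacking rooks on the \emph{board} $B=\{(j,i) \;|\; a_j\le i\le b_j\}$. Their number is the permanent of the corresponding $0$--$1$ matrix, and we denote it by $\per(B)$.

We call $B$ a \emph{skew board} if
\[
a_1\le a_2\le\cdots\le a_n \qquad\text{and}\qquad b_1\le b_2\le\cdots\le b_n,
\]
since it is then the mirror image of a skew Young diagram. In the language of graphs, $\per(B)$ counts the perfect matchings of a \emph{convex} bipartite graph. Skew boards give the \emph{monotone}, or \emph{bipartite permutation}, graphs \cite{SBS, DJM}.

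If every $a_j$ equals $1$, a skew board is a Ferrers board, and $\per(B)=\prod_j (b_j-j+1)$. At the other extreme, Valiant \cite{Valiant} proved that the permanent of a general $0$--$1$ matrix is $\SP$-complete. Okamoto, Uehara, and Uno \cite{OUU} extended this to chordal bipartite graphs, a class which properly contains the convex ones. The approximate problem is well understood: Jerrum, Sinclair, and Vigoda \cite{JSV} solved it for all bipartite graphs, and Dyer, Jerrum, and M\"uller \cite{DJM} showed that the switch chain of \cite{DGH} mixes rapidly on skew boards. Exact counting for the classes between Ferrers boards and chordal bipartite graphs was left undecided in these works, and to our knowledge the following has remained open.

\begin{problem}[see \cite{DGH, OUU, DJM}]\label{prob:interval}
What is the complexity of computing $\per(B)$ for interval restrictions? What is it for skew boards?
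\end{problem}

Our first main result answers both questions. Throughout, shapes are given by listing their cells, and hardness refers to polynomial-time Turing reductions.

\begin{theorem}[Skew Board Theorem]\label{thm:board}
Computing $\per(B)$ for a skew board $B$ is $\SP$-complete.
\end{theorem}

Write $e(P)$ for the number of linear extensions of a finite poset $P$. Recall that $P$ is an \emph{interval order} if its elements are real intervals, with $I<J$ exactly when $I$ lies entirely to the left of $J$.

\begin{corollary}\label{cor:graphs}
Each of the following problems is $\SP$-complete:
\begin{enumerate}
\item[(a)] counting perfect matchings in bipartite permutation graphs, and hence in convex bipartite graphs and in permutation graphs;
\item[(b)] counting perfect matchings in interval graphs;
\item[(c)] computing $e(P)$ for an interval order $P$.
\end{enumerate}
\end{corollary}

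The class in (a) is a minimal hereditary class with this property, unless $\mathsf{FP}=\SP$. Indeed, each of its proper hereditary subclasses has bounded clique-width \cite{Lozin}, and on graphs of bounded clique-width perfect matchings can be counted in polynomial time \cite{MRAG}.

Part (c) brings us to a second problem about shapes. A \emph{solid diagram} is a finite order ideal $\Lambda$ of $\Z_{>0}^3$, ordered componentwise. Its linear extensions are the \emph{solid standard Young tableaux} of shape $\Lambda$. If $\Lambda$ lies in one coordinate plane, then $e(\Lambda)$ is given by the hook length formula. Brightwell and Winkler \cite{BrightwellWinkler} proved that $e(P)$ is $\SP$-complete for general posets, and Dittmer and Pak \cite{DittmerPak} proved the same for posets of height two and for posets of dimension two. Neither construction produces solid diagrams.

\begin{conjecture}[{Pak \cite[\S13.5]{Pak}}]\label{conj:pak}
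Computing $e(\Lambda)$ for a solid diagram $\Lambda$ is $\SP$-complete.
\end{conjecture}

Two coordinate planes turn out to be enough. For partitions $\lambda$ and $\mu$, each with exactly $k$ positive parts, define the \emph{book}
\[
\Book(\lambda,\mu)=\{(i,j,1)\;|\; i\le k,\ j\le\lambda_i\}\;\cup\;\{(i,1,j)\;|\; i\le k,\ j\le\mu_i\}\;\subseteq\;\Z_{>0}^3.
\]
This solid diagram consists of two Young diagrams glued along their first columns. (The name is borrowed from Kim and Oh \cite{KimOh}, whose books are glued along a diagonal.)

\begin{theorem}[Solid Tableau Theorem]\label{thm:solid}
Conjecture~\ref{conj:pak} is true. Moreover, computing $e(\Book(\lambda,\mu))$ is $\SP$-complete.
\end{theorem}

A \emph{solid partition} of shape $\Lambda$ is an order-reversing map $\Lambda\to\Z_{\ge0}$.

\begin{corollary}\label{cor:solid}
Counting the solid partitions of shape $\Book(\lambda,\mu)$ with entries at most $N$, where $N$ is given in unary, is $\SP$-complete.
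\end{corollary}

Both proofs have a parallel in the work of Hardt and Wallach \cite{HW} on the stabilization of Schubert products. They lift the differential operators of Stanley \cite{StanleyShenanigans} and Nenashev \cite{Nenashev} to operators which delete the first letter of a word, and which satisfy the Leibniz rule on shuffles \cite[\S4.3]{HW}. They then weight the deleted letters by linear factors depending on a shift, chosen so that every word containing an unwanted letter receives weight zero \cite[\S5.4]{HW}. We use shifts that correspond to shapes having a negative number of rows or columns. No such shape can be given as an input, but interpolation recovers its ``count'' from actual inputs.

Interpolation has been a standard tool in counting complexity since Valiant \cite{ValiantEnum}; see also Vadhan \cite{Vadhan}. For Ferrers boards, polynomiality in the number of added columns is the basis of the factorization theorem of Goldman, Joichi, and White \cite{GJW}. Panova \cite{Panova} has recently settled other conjectures from Pak's survey, on contingency tables, Kostka numbers, and Littlewood--Richardson coefficients; we do not use her results. The only hardness theorem that we need is Valiant's.

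\medskip

Section~\ref{sec:background} collects background on words, boards, and interpolation. In Section~\ref{sec:shift}, we express the count of a shifted board as a product of operators, and identify these operators at negative shifts. Section~\ref{sec:board-proof} assembles them into a circuit, and proves Theorem~\ref{thm:board} and Corollary~\ref{cor:graphs}. Section~\ref{sec:solid} proves Theorem~\ref{thm:solid} and Corollary~\ref{cor:solid}, and is independent of Sections~\ref{sec:shift} and~\ref{sec:board-proof}. We close in Section~\ref{sec:questions} with two cases that we have not resolved.

\section{Words and boards}\label{sec:background}

We write $[n]=\{1,\ldots,n\}$ and $c^{\overline{k}}=c(c+1)\cdots(c+k-1)$. The coefficient of a monomial $z^N$ in $f$ is $[z^N]f$. We regard $\binom{T}{j}$ as a polynomial in $T$, equal to $0$ when $j<0$.

\subsection{Words}

A \emph{word} is a finite sequence of positive integers, and $\emptyset$ is the empty word. The \emph{shuffle product} $\bs p\shuffle\bs q$ is the sum of all interlacings of the words $\bs p$ and $\bs q$, counted with multiplicity. It makes the $\Q$-span of all words a commutative algebra with unit $\emptyset$.

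For a set $I$ of positive integers, define the \emph{deletion operator} $\xi_I$ by $\xi_I\emptyset=0$ and
\[
\xi_I(p_1,p_2,\ldots,p_k)=\begin{cases}(p_2,\ldots,p_k), & \text{if } p_1\in I,\\ 0,&\text{otherwise}.\end{cases}
\]

\begin{proposition}[{cf.\ \cite[\S4.3]{HW}}]\label{prop:leibniz}
For all words $\bs p$ and $\bs q$, we have $\xi_I(\bs p\shuffle\bs q)=\xi_I(\bs p)\shuffle\bs q+\bs p\shuffle\xi_I(\bs q)$.
\end{proposition}

\begin{proof}
Sort the interlacings according to which word supplies the first letter.
\end{proof}

Let $z_i$ be the word with the single letter $i$. A shuffle monomial $z^N=z_1^{N_1}\cdots z_r^{N_r}$ is a nonzero multiple of the sum of all words of content $N$, so the $z_i$ generate a polynomial ring. By Proposition~\ref{prop:leibniz}, $\xi_I$ acts on this ring as $\sum_{i\in I}\partial/\partial z_i$.

\subsection{Skew boards}

A \emph{frame} is a weakly increasing map $\pi:[r]\to\{0,\ldots,r-1\}$ with $\pi(x)<x$ for all $x$. We call $x$ a \emph{position} and $\pi(x)$ its \emph{parent}. Set
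\[
I_x=\{\pi(x)+1,\ldots,x\},\qquad \theta_x=z_1+\cdots+z_x,\qquad \theta_0=0,
\]
so that $\sum_{i\in I_x}z_i=\theta_x-\theta_{\pi(x)}$.

Let $T,N\in\Z_{>0}^r$ have the same sum $n$. Divide $n$ rows into consecutive blocks of sizes $T_1,\ldots,T_r$, and divide $n$ columns into consecutive blocks of sizes $N_1,\ldots,N_r$. The board $B(\pi,T,N)$ contains the cells whose row is in some block $x$ and whose column is in a block $i\in I_x$. Both ends of $I_x$ increase weakly with $x$, so this is a skew board.

\begin{lemma}\label{lem:board}
We have
\[
\per B(\pi,T,N)=N_1!\cdots N_r!\cdot[z^N]\prod_{x=1}^r(\theta_x-\theta_{\pi(x)})^{T_x}.
\]
\end{lemma}

\begin{proof}
The monomial $z^N$ is the shuffle product of $n$ one-letter words, one for each column. It is therefore the sum, over $w\in S_n$, of the word whose $j$th letter is the block containing the column $w(j)$. Apply $\xi_{I_1}^{T_1}$, then $\xi_{I_2}^{T_2}$, and so on. The word of $w$ becomes $\emptyset$ if $w$ is a rook placement on the board, and becomes $0$ otherwise. Hence
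\[
\per B(\pi,T,N)=\prod_{x=1}^r\Big(\sum_{i\in I_x}\frac{\partial}{\partial z_i}\Big)^{T_x}z^N.
\]
Among the monomials of degree $n$ in the derivatives, only $(\partial/\partial z)^N$ acts nontrivially on $z^N$, and it gives $N_1!\cdots N_r!$.
\end{proof}

\subsection{Reductions}

All of the problems in the introduction count objects of polynomial size that can be recognized in polynomial time, so they lie in $\SP$. Only hardness requires proof. Let $\match(\Gamma)$ be the number of perfect matchings of a graph $\Gamma$.

\begin{theorem}[Valiant \cite{Valiant}]\label{thm:valiant}
Computing $\match(\Gamma)$ for a bipartite graph $\Gamma$ is $\SP$-complete.
\end{theorem}

We always assume that the two sides $U$ and $V$ of $\Gamma$ have the same size and that $\Gamma$ has no isolated vertex, since otherwise $\match(\Gamma)=0$.

We also use Lagrange interpolation. A polynomial over $\Q$ in one or two variables, of degree at most $d$, is determined by its values on a grid with $d+1$ points in each direction. Its coefficients can be computed in time polynomial in $d$ and in the bit length of the data.

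\section{Shifting a board}\label{sec:shift}

In this section we enlarge the row block $x$ and the column block $x$ together, keeping the difference $T_x-N_x$ fixed. The normalized count is then a polynomial in $T$.

\subsection{Schemes}

\begin{definition}\label{def:scheme}
A \emph{scheme} is a frame $\pi$ on $[r]$ together with vectors $\delta\in\Z^r$ and $T\in\Q^r$, where $\delta_1+\cdots+\delta_r=0$. The \emph{gate} at position $x$ is the $\Q[\theta_1,\ldots,\theta_{x-1}]$-linear map
\[
G_x:\Q[\theta_1,\ldots,\theta_x]\to\Q[\theta_1,\ldots,\theta_{x-1}]
\]
given by
\begin{equation}\label{eq:gate}
G_x\big((\theta_x-\theta_{x-1})^k\big)=\binom{T_x}{k+\delta_x}\,(\theta_{x-1}-\theta_{\pi(x)})^{k+\delta_x}.
\end{equation}
Here the right side is $0$ if $k+\delta_x<0$, and $0^0=1$. The \emph{value} of the scheme is
\[
\Phi(T)=G_1G_2\cdots G_r(1)\in\Q.
\]
\end{definition}

\begin{proposition}\label{prop:polynomial}
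Fix $\pi$ and $\delta$, and let $\Delta=\sum_x|\delta_x|$.
\begin{enumerate}
\item[(a)] $\Phi(T)$ is a polynomial in $T_1,\ldots,T_r$ of degree at most $r\Delta$.
\item[(b)] If every $T_x$ is an integer greater than $\Delta$, and $N=T-\delta$, then
\[
\Phi(T)=\frac{\per B(\pi,T,N)}{N_1!\cdots N_r!}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The gate $G_x$ is homogeneous of degree $\delta_x$ in the variables $\theta$. So $G_{x+1}\cdots G_r(1)$ is zero or homogeneous of degree $\delta_{x+1}+\cdots+\delta_r$. When $G_x$ is applied to it, only exponents with $k+\delta_x\le\Delta$ occur in \eqref{eq:gate}. Each gate therefore raises the degree in $T$ by at most $\Delta$.

(b) The vectors $T$ and $N$ are positive and have the same sum. Recall that $\theta_x-\theta_{x-1}=z_x$, and that $\theta_x-\theta_{\pi(x)}=z_x+(\theta_{x-1}-\theta_{\pi(x)})$. By the binomial theorem, the right side of \eqref{eq:gate} is the coefficient of $z_x^{N_x}$ in $(\theta_x-\theta_{\pi(x)})^{T_x}z_x^k$. Thus
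\[
G_xf=[z_x^{N_x}]\,(\theta_x-\theta_{\pi(x)})^{T_x}f\qquad\text{for all } f\in\Q[z_1,\ldots,z_x].
\]
The factors belonging to positions $y<x$ do not involve $z_x$. Extracting coefficients in the order $z_r,\ldots,z_1$ gives $\Phi(T)=[z^N]\prod_x(\theta_x-\theta_{\pi(x)})^{T_x}$, and Lemma~\ref{lem:board} applies.
\end{proof}

\begin{corollary}\label{cor:evaluate}
Given an oracle for permanents of skew boards, the value of a scheme with $6T\in\Z^r$ can be computed in time polynomial in $r$, $\Delta$, and $\max_x|T_x|$.
\end{corollary}

\begin{proof}
Let $d=r\Delta$, and consider the polynomial $g(s,t)=\Phi(6sT_1+t,\ldots,6sT_r+t)$, which has degree at most $d$. Choose the least integer $t_0>\Delta+6d\max_x|T_x|$. For integers $0\le s\le d$ and $t_0\le t\le t_0+d$, Proposition~\ref{prop:polynomial}(b) gives $g(s,t)$ from the permanent of one skew board of polynomial size. Interpolate, and return $g(1/6,0)$.
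\end{proof}

\subsection{Gates at negative shifts}

Corollary~\ref{cor:evaluate} allows $T_x$ to be negative or fractional. We need four special cases.

\begin{lemma}\label{lem:gates}
Write $u=\theta_{x-1}$ and $v=\theta_{\pi(x)}$.
\begin{enumerate}
\item[(a)] \emph{(Mix.)} If $(\delta_x,T_x)=(0,-c)$, then $G_x\big((\theta_x-u)^k\big)=\frac{c^{\overline k}}{k!}(v-u)^k$.
\item[(b)] \emph{(Copy.)} If $(\delta_x,T_x)=(0,-1)$, then $G_xf=f|_{\theta_x=v}$.
\item[(c)] \emph{(Multiply.)} If $(\delta_x,T_x)=(1,-1)$, then $G_xf=(v-u)\cdot f|_{\theta_x=v}$.
\item[(d)] \emph{(Extract.)} If $\pi(x)=0$ and $(\delta_x,T_x)=(-d,-d-1)$ with $d\in\Z_{\ge0}$, then $G_xf=[\theta_x^d]f$, where $f$ is written as a polynomial in $\theta_1,\ldots,\theta_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to take $f=(\theta_x-u)^k$ and use $\binom{-c}{j}=(-1)^jc^{\overline j}/j!$. This gives (a), and (b) is the case $c=1$. In (c), the right side of \eqref{eq:gate} is $(v-u)^{k+1}$. In (d) we have $v=0$, and the right side of \eqref{eq:gate} is $\binom{k}{d}(-u)^{k-d}$ for $k\ge d$ and $0$ for $k<d$. This is $[\theta_x^d](\theta_x-u)^k$.
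\end{proof}

\begin{example}\label{ex:edge}
Let $\pi=(0,0,1,2)$ and $\delta=(-1,0,0,1)$. Applying $G_4,G_3,G_2,G_1$ in turn gives
\[
1\;\mapsto\;T_4z_3\;\mapsto\;T_3T_4z_2\;\mapsto\;T_2T_3T_4z_1\;\mapsto\;T_2T_3T_4=\Phi(T).
\]
At $T=(-2,-1,-1,-1)$, the four positions are two extract gates, a copy gate, and a multiply gate. Lemma~\ref{lem:gates} then predicts the value $[\theta_1^1\theta_2^0](\theta_2-\theta_1)=-1$, and indeed $T_2T_3T_4=-1$.
\end{example}

\section{Proof of the Skew Board Theorem}\label{sec:board-proof}

\subsection{Layers}

A scheme is \emph{layered} if its positions are divided into consecutive intervals $L_0,L_1,\ldots,L_h$, called \emph{layers}, such that positions in $L_0$ have parent $0$, and positions in $L_i$ have parents in $L_{i-1}$ for $i\ge1$. In that case $\pi$ is a frame as soon as it increases weakly along each layer.

Fix $i\ge1$. Denote the variables $\theta_x$ of $L_{i-1}$ by $X_1,\ldots,X_m$ and those of $L_i$ by $Y_1,\ldots,Y_{m'}$. We say that $L_i$ \emph{realizes} a linear map $\Psi:\Q[Y]\to\Q[X]$ if the gates of $L_i$, applied from last to first, act on $\Q[Y]$ as $\Psi$.

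\begin{lemma}\label{lem:layers}
Each of the following maps is realized by a layer.
\begin{enumerate}
\item[(a)] The substitution $Y_p\mapsto X_{\phi(p)}$, for any weakly increasing $\phi:[m']\to[m]$.
\item[(b)] The map $f(Y_1,\ldots,Y_m)\mapsto(X_{j+1}-X_j)f(X_1,\ldots,X_m)$, for any $j<m$.
\item[(c)] For any $j<m$ and $c\in\Q$, the map defined as follows. Take $m'=m+1$, and rename the variables $Y_1,\ldots,Y_{m+1}$ as $X_1,\ldots,X_j,Z,X_{j+1},\ldots,X_m$. Then apply the $\Q[X]$-linear map
\[
(Z-X_j)^k\mapsto\frac{c^{\overline k}}{k!}(X_{j+1}-X_j)^k.
\]
\end{enumerate}
The layer in (b) has one position with $\delta_x=1$. Every other position of these layers has $\delta_x=0$.
\end{lemma}

\begin{proof}
We identify positions with their variables. For (a), give $Y_p$ the parent $X_{\phi(p)}$ and use copy gates.

For (b), give $Y_p$ the parent $X_p$. Use a multiply gate at $Y_{j+1}$ and copy gates elsewhere. The multiply gate creates the factor $X_{j+1}-Y_j$, and the next gate turns it into $X_{j+1}-X_j$.

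For (c), give $Y_1,\ldots,Y_{m+1}$ the parents $X_1,\ldots,X_j,X_{j+1},X_{j+1},\ldots,X_m$. Use a mix gate with parameter $c$ at $Y_{j+1}$ and copy gates elsewhere. At the mix gate we have $u=Y_j$ and $v=X_{j+1}$, and the next gate replaces $Y_j$ by $X_j$.
\end{proof}

We say that a layer of type (c) \emph{inserts $Z$ between $X_j$ and $X_{j+1}$ with parameter $c$}. On polynomials of degree at most $1$ in $Z$, it acts as the substitution
\begin{equation}\label{eq:affine}
Z=X_j+c(X_{j+1}-X_j).
\end{equation}

\subsection{Crossings}

The layers of Lemma~\ref{lem:layers} keep the variables in order, which reflects the monotonicity of the board. To encode an arbitrary graph, we must exchange neighboring variables. Planar Boolean circuits exchange two wires by forming their sum and then subtracting \cite{McColl}, and we imitate this. The difficulty is that \eqref{eq:affine} fails in degree $2$. We correct it by using two insertions whose errors cancel.

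\begin{lemma}\label{lem:crossing}
Let $j<m$. There is a sequence of six layers, with every $\delta_x=0$ and every $6T_x\in\Z$, that realizes a map $\Q[Y_1,\ldots,Y_m]\to\Q[X_1,\ldots,X_m]$ sending
\[
f(Y_1,\ldots,Y_m)\mapsto f(X_1,\ldots,X_{j-1},X_{j+1},X_j,X_{j+2},\ldots,X_m)
\]
whenever $f$ has degree at most $1$ in each of $Y_j$ and $Y_{j+1}$.
\end{lemma}

\begin{proof}
Write $X=X_j$ and $X'=X_{j+1}$. Every layer copies the other $m-2$ variables, so we omit them. The layers, in order, are as follows.
\[
\begin{array}{c|l|l}
\text{layer}&\text{variables}&\text{description}\\ \hline
1&X,W,X'&\text{insert $W$ between $X$ and $X'$ with parameter $3$}\\
2&X,Z,W,X'&\text{insert $Z$ between $X$ and $W$ with parameter $1/2$}\\
3&X,Z,X'&\text{type (a), omitting $W$}\\
4&X,P,Z,X'&\text{insert $P$ between $X$ and $Z$ with parameter $2/3$}\\
5&X,P,Z,Q,X'&\text{insert $Q$ between $Z$ and $X'$ with parameter $3$}\\
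6&P,Q&\text{type (a), omitting $X$, $Z$, and $X'$}
\end{array}
\]
They act from last to first on $f=f(P,Q)$. By \eqref{eq:affine}, layers $6$, $5$, $4$, and $3$ produce
\[
g=f\big(\tfrac13X+\tfrac23Z,\;3X'-2Z\big).
\]
This polynomial has degree at most $2$ in $Z$ and does not involve $W$. Layers $2$ and $1$ send
\[
(Z-X)^k\;\mapsto\;\frac{(1/2)^{\overline k}}{k!}(W-X)^k\;\mapsto\;\frac{(1/2)^{\overline k}\;3^{\overline k}}{k!^2}(X'-X)^k.
\]
For $k=0,1,2$ the last coefficient equals $1,\frac32,\frac94$, which is $(3/2)^k$. So these two layers act on $g$ as the substitution $Z=\frac32X'-\frac12X$. Under it, $\frac13X+\frac23Z=X'$ and $3X'-2Z=X$, so the result is $f(X',X)$.
\end{proof}

\subsection{The reduction}

We encode a graph by its graph polynomial, whose coefficients count orientations \cite{AlonTarsi}.

\begin{lemma}\label{lem:graph-poly}
Let $\Gamma$ be bipartite with sides $U$ and $V$ of size $n$ and edge set $E$. Put $d_u=1$ for $u\in U$ and $d_v=\deg(v)-1$ for $v\in V$. Then the coefficient of $\prod_{w\in U\cup V}X_w^{d_w}$ in $\prod_{uv\in E}(X_v-X_u)$ is $(-1)^n\match(\Gamma)$.
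\end{lemma}

\begin{proof}
Expand the product, and let $F$ be the set of edges $uv$ that contribute $-X_u$. The exponent of $X_u$ is $\deg_F(u)$, and the exponent of $X_v$ is $\deg(v)-\deg_F(v)$. So the required monomial arises exactly when $F$ is a perfect matching, and then its sign is $(-1)^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:board}]
Let $\Gamma$ be as in Lemma~\ref{lem:graph-poly}, with $m$ edges. A \emph{half-edge} is a pair $(\varepsilon,w)$, where $w$ is an endpoint of the edge $\varepsilon$. We build a layered scheme in four stages.
\begin{enumerate}
\item The layer $L_0$ has one variable $X_w$ for each vertex $w$, carrying an extract gate with $d=d_w$.
\item The next layer has type (a), and contains $\deg(w)$ consecutive copies of $X_w$ for each $w$. We label these by the half-edges at $w$, and write them as $Y_{\varepsilon,w}$.
\item Using at most $\binom{2m}{2}$ adjacent transpositions, reorder the half-edges so that $(\varepsilon,u)$ immediately precedes $(\varepsilon,v)$ for every edge $\varepsilon=uv$. For each transposition, append the six layers of Lemma~\ref{lem:crossing}.
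\item For each edge $\varepsilon=uv$, append a layer of type (b) which multiplies by $Y_{\varepsilon,v}-Y_{\varepsilon,u}$.
\end{enumerate}
The sum of the $\delta_x$ is $-\sum_wd_w=-m$ in the first stage, $m$ in the last, and $0$ in the others. So this is a scheme. It has $r=O(m^3)$ and $\Delta=2m$, and it satisfies $6T\in\Z^r$ and $|T_x|\le m+3$.

To find its value, apply the gates to $1$, from last to first. The fourth stage produces
\[
\prod_{\varepsilon=uv}(Y_{\varepsilon,v}-Y_{\varepsilon,u}),
\]
which has degree $1$ in every variable. Lemma~\ref{lem:crossing} therefore applies at each step of the third stage. Each step changes the order of the half-edges, but leaves this expression in the labeled variables unchanged. The second stage turns it into $\prod_{uv\in E}(X_v-X_u)$, and the first stage extracts the coefficient in Lemma~\ref{lem:graph-poly}. Hence the value is $(-1)^n\match(\Gamma)$.

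By Corollary~\ref{cor:evaluate}, this value can be computed in polynomial time from permanents of skew boards. Theorem~\ref{thm:valiant} completes the proof.
\end{proof}

\subsection{Graphs and interval orders}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
Let $B$ be a skew board with bounds as in \eqref{eq:restrictions}.

(a) The bipartite graph joining row $j$ to the columns $a_j,\ldots,b_j$ is a bipartite permutation graph \cite{SBS, DJM}, and it has $\per(B)$ perfect matchings.

(b) Take the intersection graph of the $n$ points $1,\ldots,n$ and the $n$ intervals $[a_j,b_j]$. The points form an independent set containing half of the vertices. Every perfect matching therefore pairs each point with an interval, so there are $\per(B)$ of them.

(c) For an integer $t\ge1$, let $P_t$ be the interval order consisting of the points $1,\ldots,nt-1$ and the $n$ intervals
\[
J_j=\big[(a_j-1)t+\tfrac13,\;b_jt-\tfrac13\big].
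\]
The points form a chain with $nt$ gaps, counting the two ends. Group these gaps into $n$ consecutive blocks of size $t$. A linear extension of $P_t$ is a shuffle of this chain with the letters $J_1,\ldots,J_n$ in which each $J_j$ lands in one of the blocks $a_j,\ldots,b_j$. The relations among the $J_j$ then hold automatically, because $J_j<J_{j'}$ means $b_j<a_{j'}$.

Insert $J_1,\ldots,J_n$ one at a time. A block which has already received $c$ letters offers $t+c$ places, so
\[
e(P_t)=\sum_{\substack{(p_1,\ldots,p_n)\\ a_j\le p_j\le b_j}}\;\prod_{j=1}^n\big(t+|\{i<j\;|\;p_i=p_j\}|\big).
\]
This is a polynomial in $t$ of degree $n$. At $t=-1$, every word with a repeated letter has weight $0$, and every other word has weight $(-1)^n$. So the value at $t=-1$ is $(-1)^n\per(B)$, and it can be interpolated from $e(P_1),\ldots,e(P_{n+1})$.
\end{proof}

\section{Solid tableaux}\label{sec:solid}

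For books, the normalized count is a rational function of the shift. We will find the permanent in the leading coefficient at one of its poles.

\subsection{Books and combs}

For $\alpha,\beta\in\Z_{\ge0}^k$, the \emph{comb} of type $(\alpha,\beta)$ is the following poset. Start with a chain $s_1<\cdots<s_k$, and attach above each $s_i$ two separate chains, called \emph{teeth}, with $\alpha_i$ and $\beta_i$ elements. Let $C(\alpha,\beta)$ be its number of linear extensions. We set $C(\alpha,\beta)=0$ if some entry of $\alpha$ or $\beta$ is negative.

Let $h_i=\sum_{j\ge i}(\alpha_j+\beta_j+1)$ be the number of elements weakly above $s_i$. A linear extension of these elements is the letter $s_i$, followed by a shuffle of its two teeth with a linear extension of the elements weakly above $s_{i+1}$. Multiplying the resulting multinomial coefficients gives the hook formula for trees \cite[\S5.1.4]{Knuth}:
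\begin{equation}\label{eq:comb}
C(\alpha,\beta)=\Big(\sum_{i=1}^k(\alpha_i+\beta_i+1)\Big)!\;\prod_{i=1}^k\frac{1}{\alpha_i!\,\beta_i!\,h_i}\qquad\text{for }\alpha,\beta\in\Z_{\ge0}^k.
\end{equation}

Deleting the last letter of a linear extension gives a Leibniz rule, with one boundary term. If $\bs e_i$ is the $i$th unit vector and $k\ge1$, then
\begin{equation}\label{eq:comb-delete}
C(\alpha,\beta)=\sum_{i=1}^kC(\alpha-\bs e_i,\beta)+\sum_{i=1}^kC(\alpha,\beta-\bs e_i)+\chi\cdot C(\alpha',\beta').
\end{equation}
Here $\alpha'$ and $\beta'$ are obtained by dropping the last entries, and $\chi$ is $1$ if $\alpha_k=\beta_k=0$ and $0$ otherwise. The identity also holds when some entry is negative, since then both sides vanish.

For $\lambda\in\Z^k$ and $\sigma\in S_k$, define $\lambda^\sigma\in\Z^k$ by $\lambda^\sigma_i=\lambda_{\sigma(i)}-\sigma(i)+i-1$. The following is an analogue of the Jacobi--Trudi identity.

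\begin{proposition}\label{prop:JT}
For partitions $\lambda$ and $\mu$, each with exactly $k$ positive parts,
\[
e(\Book(\lambda,\mu))=\sum_{\sigma,\tau\in S_k}\sgn(\sigma)\sgn(\tau)\,C(\lambda^\sigma,\mu^\tau).
\]
\end{proposition}

\begin{proof}
Write $E(\lambda,\mu)$ for the right side, which makes sense for all $\lambda,\mu\in\Z^k$. We induct on the number of cells. When $k=0$, both sides are $1$. Otherwise apply \eqref{eq:comb-delete} to every term.

We have $\lambda^\sigma-\bs e_i=(\lambda-\bs e_{\sigma(i)})^\sigma$, so the first sums in \eqref{eq:comb-delete} add up to $\sum_jE(\lambda-\bs e_j,\mu)$. If $j<k$ and $\lambda_j=\lambda_{j+1}$, the $j$th term vanishes, because exchanging the values $j$ and $j+1$ in $\sigma$ fixes $(\lambda-\bs e_j)^\sigma$ and reverses the sign. If $j=k$ and $\lambda_k=1$, it vanishes because $(\lambda-\bs e_k)^\sigma$ has a negative entry at the index $\sigma^{-1}(k)$. The remaining $j$ are exactly those for which $\lambda_j\ge2$ and $(j,\lambda_j,1)$ is a maximal cell of the book. For these, $\lambda-\bs e_j$ is a partition with $k$ positive parts. The second sums in \eqref{eq:comb-delete} are handled in the same way.

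Finally, $\lambda^\sigma_k=(\lambda_{\sigma(k)}-1)+(k-\sigma(k))$ is zero only if $\sigma(k)=k$ and $\lambda_k=1$, and similarly for $\mu^\tau_k$. So the boundary terms vanish unless $\lambda_k=\mu_k=1$, which is the condition for $(k,1,1)$ to be maximal. In that case they add up to the value of $E$ on $\lambda$ and $\mu$ with their last parts removed.

By induction, $E(\lambda,\mu)$ is the sum of $e(\Book(\lambda,\mu)\setminus\{c\})$ over all maximal cells $c$. This sum equals $e(\Book(\lambda,\mu))$.
\end{proof}

\begin{example}
Let $\lambda=\mu=(2,2)$. The two vectors $\lambda^\sigma$ are $(1,1)$ and $(0,2)$, and \eqref{eq:comb} gives $e(\Book(\lambda,\mu))=40-15-15+6=16$. Indeed, removing the minimum from this book leaves a zigzag with five elements, which has $16$ linear extensions.
\end{example}

\subsection{The pole at a negative shift}

Let $l_1>\cdots>l_k$ and $m_1>\cdots>m_k$ be integers such that
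\begin{equation}\label{eq:lm}
l_j\ge0\qquad\text{and}\qquad m_j<-k\qquad\text{for all } j.
\end{equation}
Define $D(l,m)$ to be the sum of $\sgn(\sigma)\sgn(\tau)$ over all pairs $\sigma,\tau\in S_k$ satisfying
\begin{equation}\label{eq:triples}
l_{\sigma(i)}+m_{\tau(i)}+2i+1=0\qquad\text{for all } i\in[k].
\end{equation}

\begin{proposition}\label{prop:pole}
Given an oracle for linear extensions of books, $D(l,m)$ can be computed in time polynomial in $k$, $l_1$, and $|m_k|$.
\end{proposition}

\begin{proof}
Let $H=k(l_1+|m_k|+2k+1)$. For an integer $t>H$, the formulas
\[
\lambda_j=l_j+j+1,\qquad\qquad\mu_j=m_j+j+1+t
\]
define partitions with $k$ positive parts. Let $\Book_t$ be the resulting book. Increasing $t$ by $1$ adds one full column to its second page.

For given $\sigma$ and $\tau$, put $\alpha_i=l_{\sigma(i)}+i$ and $\beta_i=m_{\tau(i)}+i$, and let $h_i=\sum_{j\ge i}(\alpha_j+\beta_j+1)$. Then $\lambda^\sigma_i=\alpha_i\ge0$ and $\mu^\tau_i=\beta_i+t\ge0$, and $|h_i|\le H$. By Proposition~\ref{prop:JT} and \eqref{eq:comb},
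\begin{equation}\label{eq:R}
\frac{\prod_j(m_j+k+t)!}{|\Book_t|!}\;e(\Book_t)=\sum_{\sigma,\tau}\sgn(\sigma)\sgn(\tau)\prod_{i=1}^k\frac{(\beta_i+t+1)^{\overline{k-i}}}{\alpha_i!\,\big(h_i+(k-i+1)t\big)}.
\end{equation}
The right side is a rational function of $t$, which we call $R(t)$.

Each term of $R$ has a pole of order at most $k$ at $t=0$. It contributes to $\lim_{t\to0}t^kR(t)$ only if every $h_i$ is zero, and this condition is equivalent to \eqref{eq:triples}. For such a term we have $\beta_i+1=-\alpha_i$, and so $\alpha_i-(k-i)=-m_{\tau(i)}-k-1$, which is nonnegative by \eqref{eq:lm}. Therefore
\[
\frac{(\beta_i+1)^{\overline{k-i}}}{\alpha_i!}=\frac{(-1)^{k-i}}{(\alpha_i-k+i)!}=\frac{(-1)^{k-i}}{(-m_{\tau(i)}-k-1)!}.
\]
The product of these numbers over $i$ does not depend on $\sigma$ or $\tau$. Hence
\begin{equation}\label{eq:limit}
\lim_{t\to0}t^kR(t)=\frac{(-1)^{\binom k2}}{k!\,\prod_j(-m_j-k-1)!}\;D(l,m).
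\end{equation}

It remains to compute this limit. The denominator of every term in \eqref{eq:R} divides
\[
F(t)=\prod_{p=1}^k\;\prod_{c=-H}^H(c+pt).
\]
So $FR$ is a polynomial of degree at most $k(2H+1)+\binom k2$. By \eqref{eq:R}, the oracle gives its values at integers $t>H$, and we interpolate to obtain $(FR)(0)$. The lowest term of $F$ is $(-1)^{kH}k!\,H!^{2k}\,t^k$. Dividing $(FR)(0)$ by the coefficient of this term gives the limit in \eqref{eq:limit}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:solid}}

The number $D(l,m)$ is a signed count of numerical three-dimensional matchings, and it can also be viewed as a mixed discriminant. Hardness results for related problems appear in \cite{HWW, Gurvits}. We need to control the signs while keeping all the numbers distinct, so we give a direct construction.

For sets $A,B\subseteq\Z$ of size $k$, put
\[
\mathcal H(A,B)=[y_1y_2\cdots y_k]\,\det(y_{a+b})_{a\in A,\,b\in B},\qquad\text{where } y_q=0\text{ for } q\notin[k].
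\]
Up to sign, this does not depend on how the rows and columns are ordered.

\begin{proposition}\label{prop:hankel}
Given a bipartite graph $\Gamma$, we can construct in polynomial time an integer $k$ and sets $A\subseteq\Z_{\ge k}$ and $B\subseteq\Z_{<0}$ of size $k$ with $|\mathcal H(A,B)|=\match(\Gamma)$. The number $k$ and the elements of $A$ and $B$ are bounded in absolute value by a polynomial in the size of $\Gamma$.
\end{proposition}

\begin{proof}
Let the sides of $\Gamma$ be $U$ and $V=[n]$. Introduce integers $o_+$ and $o_-$, and integers $o_{u,i}$ for $u\in U$ and $1\le i<\deg(u)$. We call these \emph{centers}, and assign them the values $4n,8n,12n,\ldots$ in any order. Let $k$ be the largest center plus $2n$. The \emph{windows} $[o-n,o+2n]$ around the centers $o$ are disjoint and contained in $[1,k]$.

A \emph{block} is a pair of sets of integers of equal size, called its rows and its columns. Its matrix has entry $y_{a+b}$ in row $a$ and column $b$. For $u\in U$ with neighbors $v_1<\cdots<v_d$, define two blocks of size $d$:
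\[
\begin{array}{lll}
u^+:&\text{rows } v_1,\ldots,v_d,&\text{columns } o_+\text{ and } o_{u,i}\ \ (1\le i<d),\\[2pt]
u^-:&\text{rows } -v_1,\ldots,-v_d,&\text{columns } o_-\text{ and } o_{u,i}+v_i+v_{i+1}\ \ (1\le i<d).
\end{array}
\]
In each column of these blocks, all the subscripts lie in the window of the corresponding center. Let $S\subseteq[k]$ consist of the numbers $o_++v$ and $o_--v$ for $v\in V$, together with the numbers $o_{u,i}+v_i$ and $o_{u,i}+v_{i+1}$ for all $u$ and $i$. Then $|S|=2\sum_u\deg(u)$, which is the total size of the blocks $u^\pm$. For each $q\in[k]\setminus S$, add a \emph{filler} block with the single row $0$ and the single column $q$. The total size of all the blocks is now $k$.

Number the blocks $1,2,\ldots$. In block $j$, add $j(k+n)$ to every row and subtract $j(k+n)$ from every column; this does not change its matrix. Let $A$ and $B$ be the sets of all resulting rows and columns. Before the translation, every row lies in $[-n,n]$ and every column lies in $[1,k]$. Since $k>n$, the sets $A$ and $B$ have $k$ elements each, with $A\subseteq\Z_{\ge k}$ and $B\subseteq\Z_{<0}$. Moreover, a row and a column from different blocks have a sum outside $[k]$. So $\det(y_{a+b})$ is, up to a global sign, the product of the determinants of the blocks.

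The fillers contribute the factor $\prod_{q\in[k]\setminus S}y_q$. We may therefore set $y_q=0$ for $q\notin S$ in the other blocks, and extract the coefficient of $\prod_{q\in S}y_q$ from their product.

Fix $u$, and write $\eta_i=y_{o_{u,i}+v_i}$ and $\zeta_i=y_{o_{u,i}+v_{i+1}}$. In $u^+$, the column belonging to $o_{u,i}$ has $\eta_i$ in the $i$th row, $\zeta_i$ in the $(i+1)$st row, and zeros elsewhere. In $u^-$, the same holds with $\eta_i$ and $\zeta_i$ exchanged. Expanding along the first column gives
\begin{align*}
\det(u^+)&=\sum_{j=1}^d(-1)^{j-1}\,y_{o_++v_j}\;\eta_1\cdots\eta_{j-1}\;\zeta_j\cdots\zeta_{d-1},\\
\det(u^-)&=\sum_{j=1}^d(-1)^{j-1}\,y_{o_--v_j}\;\zeta_1\cdots\zeta_{j-1}\;\eta_j\cdots\eta_{d-1}.
\end{align*}
The variables $\eta_i$ and $\zeta_i$ occur in no other block. A product of two of these terms contains each of them exactly once if and only if the two indices $j$ agree, and then the signs cancel. Writing $Y_v=y_{o_++v}\,y_{o_--v}$, we conclude that
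\[
\pm\mathcal H(A,B)=[Y_1\cdots Y_n]\prod_{u\in U}\;\sum_{v\text{ adjacent to }u}Y_v=\match(\Gamma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solid}]
Given $\Gamma$, take $A$ and $B$ from Proposition~\ref{prop:hankel}. List their elements in increasing order as $A_1,\ldots,A_k$ and $B_1,\ldots,B_k$, and set
\[
l_j=-2B_j,\qquad\qquad m_j=-2A_j-1.
\]
Both sequences are strictly decreasing and satisfy \eqref{eq:lm}. Condition \eqref{eq:triples} becomes $A_{\tau(i)}+B_{\sigma(i)}=i$ for all $i$. The pairs $(\sigma,\tau)$ with this property correspond bijectively to the terms of $\det(y_{A_p+B_q})$ equal to $\pm y_1\cdots y_k$: the variable $y_i$ is taken from row $\tau(i)$ and column $\sigma(i)$. The sign of that term is $\sgn(\sigma)\sgn(\tau)$. Hence
\[
|D(l,m)|=|\mathcal H(A,B)|=\match(\Gamma).
\]
By Proposition~\ref{prop:pole}, this number can be computed in polynomial time from linear extensions of books, and Theorem~\ref{thm:valiant} finishes the proof.
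\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:solid}]
For a poset $P$ with $n$ elements, the number of order-reversing maps $P\to\{0,\ldots,N\}$ is a polynomial in $N$ of degree $n$, with leading coefficient $e(P)/n!$ \cite[\S3.12]{EC1}. Its values at $N=0,\ldots,n$ therefore determine $e(P)$. Now apply Theorem~\ref{thm:solid}.
\end{proof}

\section{Unit intervals}\label{sec:questions}

The constructions for Corollary~\ref{cor:graphs}(b) and (c) place points inside long intervals. They do not apply when all intervals must have the same length, and we have not settled that case.

\begin{conjecture}
Counting perfect matchings in unit interval graphs is $\SP$-complete.
\end{conjecture}

\begin{conjecture}
Computing $e(P)$ for a unit interval order $P$ is $\SP$-complete.
\end{conjecture}

Up to duplication of elements, both kinds of object are described by frames. What is missing is an analogue of Proposition~\ref{prop:polynomial}. On a board, a large block of rows can be absorbed by a large block of columns, leaving only a bounded number of rooks elsewhere. We do not know how to confine a large block in the same way in a unit interval graph or order.

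\end{document}
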